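\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tS}{\widetilde S}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[ASIP via quadratic variation]{Almost sure invariance principle under Gou\"ezel's condition via quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the vector-valued almost sure invariance principle (ASIP) of Dragi\v cevi\'c and Hafouta. It concerns non-stationary sequences which are bounded in $L^p$, $p>4$, and satisfy Gou\"ezel's condition on characteristic functions. Two brief arguments about quadratic variation replace Zaitsev's strong approximation theorem and the $L^p$ estimates for partial sums used before. The proof needs no assumption on covariances, and for every $p>4$ the error is $n^{1/4}$ up to a logarithmic factor.
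\end{abstract}

\maketitle

\section{Introduction}

\subsection{The almost sure invariance principle (ASIP)}
Let $A_1,A_2,\ldots$ be centered random vectors in $\R^d$, and put $S_n=A_1+\cdots+A_n$. The sequence satisfies the ASIP with rate $r_n$ if it can be defined on one probability space with independent centered Gaussian vectors $Z_1,Z_2,\ldots$ so that
\[
\Big|S_n-\sum_{j=1}^nZ_j\Big|=o(r_n)\quad\text{almost surely.}
\]
When $r_n$ is small compared with the size of $S_n$, limit theorems such as the law of the iterated logarithm pass from the Gaussian sums to $S_n$; see \cite{PS}.

\subsection{The spectral approach to the ASIP}
Gou\"ezel \cite{GO} introduced a decorrelation condition on characteristic functions, condition \eqref{H} below, which is easily checked by means of transfer operators. For sequences bounded in $L^p$, $p>2$, he deduced the ASIP with rate $n^{a_p+\delta}$, where
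\[
a_p=\frac{p}{4(p-1)}>\frac14 .
\]
He assumed that $\Cov(S_{m+n}-S_m)$ is close to $n\Sigma^2$, uniformly in $m$, for a fixed matrix $\Sigma^2$. Random dynamical systems need not have this uniformity. For $p>4$, Dragi\v cevi\'c and Hafouta \cite[Theorem 2.1]{DH} replaced it by a linear lower bound on $\Cov(S_n)$. Their theorem was later applied to cocycles which expand on average \cite{DHS} and to non-stationary mixing sequences \cite{Ha}.

The proof in \cite{DH} modifies that of \cite{GO} and uses most of it. Block sums are estimated in $L^q$ and coupled with independent vectors. These are then compared with Gaussian vectors by Zaitsev's inequality \cite{Zai}, a deep multidimensional result of Koml\'os--Major--Tusn\'ady type. We know of no earlier proof which avoids that inequality.

\subsection{ASIP via martingales}
For $d=1$ there is a classical and much easier route, due to Skorokhod and Strassen \cite{St}. A martingale is a Brownian motion read along a random clock, and fluctuations of order $n^{1/2}$ in the clock produce an error of order about $n^{1/4}$. See \cite{CM, DFGTV} for uses of this idea in dynamics. It meets two obstacles here. Condition \eqref{H} provides no filtration, and a vector-valued martingale is in general not a time-changed Brownian motion (compare \cite{MP}). Accordingly, martingale methods have given weaker rates for $d\ge2$, such as $n^{1/3}$ up to logarithms in \cite{CDM}.

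\subsection{Contributions of the present paper}
We prove the theorem of \cite{DH}, in a stronger form, by removing these two obstacles.
\begin{itemize}
\item A lightly smoothed sum of $n$ consecutive terms has the law of a stochastic integral whose quadratic variation fluctuates by $O(n^{1/2}\log^3n)$ (Proposition~\ref{clock}). To see this we cut the sum into two nearly independent halves. Variances of quadratic variations add, and the Cauchy--Schwarz inequality controls the cost of the cut.
\item Sums of independent stochastic integrals stay close to a Gaussian process when their quadratic variation stays close to its mean (Proposition~\ref{embed}). We add a conditionally Gaussian vector which makes up the difference, and reuse it at the next step, so that the errors telescope. No matrix is inverted, so degenerate covariances cause no trouble.
\end{itemize}
Beyond Fourier inversion and elementary coupling, we use only Doob's inequality and textbook It\^o calculus. No result of \cite{DH} or \cite{GO} is invoked in the proof.

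Several ideas are borrowed. The smoothing by a vector with compactly supported characteristic function, the Cantor-like arrangement of gaps, and the exponential decay of covariances under \eqref{H} are from \cite{GO}, which builds on \cite{BP}. Eldan, Mikulincer and Zhai \cite{EMZ} obtained Gaussian approximations from the concentration of the quadratic variation of a martingale embedding. Mies and Steland \cite{MS} adapted their method to partial sum processes. Completing a martingale by Gaussian terms to make its final quadratic variation deterministic is an old device; see \cite{Dv}, and \cite{CMU} for a recent vector-valued use. We have not found Propositions~\ref{clock} and~\ref{embed} in the literature.

\subsection{Organization of the paper}
The main theorem is stated in Section~\ref{Statement} and proved in Section~\ref{Proof}. Section~\ref{Random} records its consequence for random dynamical systems.

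\section{The ASIP for non-stationary sequences}\label{Statement}

We write $t\cdot x$ for the scalar product and $|\cdot|$ for the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix. Put $\|\xi\|_q=(\E|\xi|^q)^{1/q}$ and
\[
\ell(n)=1+\log n .
\]
An \emph{interval} is a nonempty finite set of consecutive positive integers. For a finite set $\Lambda\subset\N$ let $S_\Lambda=\sum_{j\in\Lambda}A_j$.

Gou\"ezel's condition asks for constants $\varepsilon_0,C,c>0$ with the following property. Given $n,m,k\in\N$, integers $1\le b_1<\cdots<b_{n+m+1}$ and vectors $t_j\in\R^d$ with $|t_j|\le\varepsilon_0$, set
\[
\Theta=\sum_{j=1}^{n}t_j\cdot S_{[b_j,b_{j+1})},\qquad
\Theta'=\sum_{j=n+1}^{n+m}t_j\cdot S_{[b_j+k,b_{j+1}+k)}.
\]
Then
\begin{equation}\label{H}\tag{H}
\big|\E e^{i(\Theta+\Theta')}-\E e^{i\Theta}\,\E e^{i\Theta'}\big|
\le C\big(1+\max_j(b_{j+1}-b_j)\big)^{C(n+m)}e^{-ck}.
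\end{equation}

\begin{theorem}\label{Main}
Let $(A_n)$ be a sequence of centered random vectors in $\R^d$ which is bounded in $L^p$ for some $p>4$ and satisfies \eqref{H}. It can be coupled with independent centered Gaussian vectors $Z_1,Z_2,\ldots$ so that, with $W_n=Z_1+\cdots+Z_n$, for some $C$ and all $n\ge1$,
\begin{align}
\Big\|\max_{k\le n}|S_k-W_k|\Big\|_2&\le Cn^{1/4}\ell(n)^3,\label{L2}\\
|\Cov(S_n)-\Cov(W_n)|&\le Cn^{1/2}\ell(n)^6.\label{Cv}
\end{align}
Moreover,
\begin{equation}\label{AS}
|S_n-W_n|=o\big(n^{1/4}\ell(n)^4\big)\quad\text{almost surely.}
\end{equation}
\end{theorem}

\begin{remark}
Since $a_p>1/4$, this single coupling satisfies, for every $\delta>0$ and every unit vector $v$,
\begin{gather*}
|S_n-W_n|=o(n^{a_p+\delta})\ \text{ a.s.},\qquad \|S_n-W_n\|_2\le C_\delta n^{a_p+\delta},\\
\big|\|S_n\cdot v\|_2^2-\|W_n\cdot v\|_2^2\big|\le C_\delta n^{2a_p+\delta}.
\end{gather*}
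These are the three conclusions of \cite[Theorem 2.1]{DH}. That theorem also assumes $\Cov(S_n)\ge c_1n\,\Id$ for large $n$ and, for the last conclusion, exponential decay of correlations. We need neither assumption.

Our $Z_j$ may be degenerate. Adding to each $Z_j$ an independent $\mathcal N(0,4^{-j}\Id)$ vector makes them nondegenerate and preserves all the estimates.
\end{remark}

\begin{remark}
Zaitsev's inequality, as used in \cite{DH, GO}, requires consecutive groups of summands whose covariances are all comparable to one multiple of $\Id$. For $d\ge2$ this is delicate, since a lower bound on $\Cov(S_n)$ alone does not provide such groups of length $o(n)$. For instance, independent steps may point along one axis on the first half of each range $[2^j,2^{j+1})$ and along another on the second half. No such grouping is needed below.
\end{remark}

\section{Proof of Theorem~\ref{Main}}\label{Proof}

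Decreasing $p$ if necessary, we assume $4<p\le6$. The letters $C,c$ denote positive constants which may change from line to line. They depend only on $d$, $p$, $\sup_n\|A_n\|_p$ and the constants in \eqref{H}.

\subsection{Standard tools}
Let $\TV(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$. Random elements take values in Polish spaces. In the first two facts, $U$ is a fresh uniform variable on $[0,1]$, independent of everything constructed so far. We enlarge the probability space to carry it.

\begin{itemize}
\item[(T)] \emph{Transfer} \cite[Theorem 6.10]{Ka}. If $\xi$ has the law of $\xi'$, and $\eta'$ is defined on the same space as $\xi'$, then $(\xi,f(\xi,U))$ has the law of $(\xi',\eta')$ for some measurable $f$.
\item[(C)] \emph{Maximal coupling} (compare \cite{Be}). If $\TV(\Law(\zeta,\xi),\Law(\zeta)\otimes\nu)\le\epsilon$, there is $Y=f(\zeta,\xi,U)$ with law $\nu$, independent of $\zeta$, such that $\mathbb P(Y\ne\xi)\le\epsilon$. Indeed, the distance equals $\E\,\TV(\Law(\xi\mid\zeta),\nu)$, and one couples these two laws maximally for each value of $\zeta$.
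\item[(G)] If $\E e^{t\cdot\xi_i}\le e^{\lambda|t|^2/2}$ for all $t\in\R^d$ and $1\le i\le N$, then $\|\max_i|\xi_i|\|_4^2\le C\lambda\ell(N)$. This follows from Chernoff's bound and a union bound, and requires no independence.
\end{itemize}
If $\xi$ and $Y$ have the same law, H\"older's inequality gives
\begin{equation}\label{Holder}
\|\xi-Y\|_4\le2\|\xi\|_p\,\mathbb P(\xi\ne Y)^{1/4-1/p}.
\end{equation}

\subsection{Decoupling}
Let $V$ have density proportional to $\prod_{i=1}^d(\sin(ax_i)/x_i)^8$, where $a=\varepsilon_0/(8\sqrt d)$. Then $V$ is centered, $V\in L^6$, and its characteristic function vanishes outside $\{|t|\le\varepsilon_0\}$. For each interval $I$ take a copy $V_I$ of $V$, these copies being independent of one another and of $(A_n)$. Put
\[
\tS_I=S_I+V_I,\qquad\text{so that}\quad\|\tS_I\|_p\le C|I|.
\]

\begin{lemma}\label{decouple}
Let $I_1,\ldots,I_r$ be disjoint intervals, listed from left to right and contained in an interval of length $n$. Suppose that $g\ge1$ integers lie between $I_s$ and $I_{s+1}$. Then
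\[
\TV\Big(\Law(\tS_{I_j})_{j\le r},\ \Law(\tS_{I_j})_{j\le s}\otimes\Law(\tS_{I_j})_{s<j\le r}\Big)\le Cn^Ce^{-cg/r}.
\]
\end{lemma}

\begin{proof}
Both characteristic functions vanish unless $|t_j|\le\varepsilon_0$ for all $j$. Apply \eqref{H} with $k=g$, treating the other nonempty gaps as blocks with frequency $0$. There are at most $2r$ blocks. By Fourier inversion, the two laws have densities which differ everywhere by at most $n^{C_1r}e^{-cg}$, for some constant $C_1$.

By Markov's inequality, each law gives mass at most $Cn/T$ to the complement of $[-T,T]^{rd}$. The distance is therefore at most
\[
(2T)^{rd}n^{C_1r}e^{-cg}+Cn/T .
\]
Choose $T>0$ so that the first term equals $1/T$. Then $1/T\le2n^{C_1}e^{-cg/(rd+1)}$, and the lemma follows.
\end{proof}

\begin{corollary}\label{two}
Let $I',I''$ lie in an interval of length $n$ and be separated by $g\ge1$ integers. There is a copy $Y$ of $\tS_{I''}$, independent of $\tS_{I'}$, with $\|\tS_{I''}-Y\|_4\le Cn^Ce^{-cg}$. Furthermore, for all $i,j\in\N$ and finite $\Lambda\subset\N$,
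\begin{equation}\label{cov}
|\E A_iA_j^{\mathsf T}|\le Ce^{-c|i-j|},\qquad \E|S_\Lambda|^2\le C|\Lambda|.
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{decouple}, (C) and \eqref{Holder}. For $j\ge i+2$, apply it to $I'=\{i\}$ and $I''=\{j\}$, and note that $\E A_iA_j^{\mathsf T}=\E\,\tS_{I'}(\tS_{I''}-Y)^{\mathsf T}$. This gives the first bound in \eqref{cov}, and the second follows by summation.
\end{proof}

\subsection{The quadratic variation of a block}
By a \emph{Wiener functional} we mean a centered $\R^d$-valued $F\in L^4$ which is a measurable function of a Brownian motion $(B_t)_{0\le t\le1}$ of some finite dimension. By It\^o's representation theorem \cite[Chapter V, \S3]{RY}, $F=\int_0^1H_t\,dB_t$ for a unique square-integrable predictable matrix process $H$. Put
\[
\qv F=\int_0^1H_tH_t^{\mathsf T}\,dt,\qquad\sigma(F)=\big\|\qv F-\E\qv F\big\|_2 .
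\]
Appending independent coordinates to $B$ does not change $\qv F$. It\^o's isometry and the Burkholder--Davis--Gundy inequality \cite[Chapter IV, \S4]{RY} give
\begin{equation}\label{BDG}
\E\qv F=\Cov(F),\qquad\|\tr\qv F\|_2\le C\|F\|_4^2 .
\end{equation}

\begin{proposition}\label{clock}
For each interval $I$ there is a Wiener functional $F_I$ with the law of $\tS_I$ such that $\sigma(F_I)\le C|I|^{1/2}\ell(|I|)^3$.
\end{proposition}

\begin{proof}
We construct $F_I$ by induction and estimate $s_j=\sup_{|I|\le2^j}\sigma(F_I)$. For $|I|\le2^6$ take any Wiener functional with the right law. Then $s_6\le C$ by \eqref{BDG}.

Let $j\ge7$ and $2^{j-1}<|I|\le2^j$. Split $I$ into consecutive intervals $I',J,I''$ with $|J|=j^2$ and $|I'|,|I''|\le2^{j-1}$. With $Y$ as in Corollary~\ref{two}, we have
\[
\tS_I=\tS_{I'}+Y+\gamma,\qquad\gamma=S_J+V_I-V_{I'}-V_{I''}+(\tS_{I''}-Y).
\]
The vector $\gamma$ is centered and $\|\gamma\|_4\le Cj^2$.

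Realize $F_{I'}$ and $F_{I''}$ on independent Brownian motions, and set $G=F_{I'}+F_{I''}$. Then $G$ has the law of $\tS_{I'}+Y$. Use one more Brownian coordinate to generate $U$. By (T), there is a Wiener functional $\Gamma$ such that $(G,\Gamma)$ has the law of $(\tS_{I'}+Y,\gamma)$. We define $F_I=G+\Gamma$, which has the law of $\tS_I$.

Since $\qv G=\qv{F_{I'}}+\qv{F_{I''}}$ is a sum of independent matrices, $\sigma(G)\le\sqrt2\,s_{j-1}$. By \eqref{cov} and \eqref{BDG},
\[
\|\tr\qv G\|_2\le\E|G|^2+\sqrt d\,\sigma(G)\le C(2^j+s_{j-1}),\qquad\|\tr\qv\Gamma\|_2\le Cj^4 .
\]
Let $H$ and $H'$ be the integrands of $G$ and $\Gamma$. For every $\epsilon>0$,
\[
\big|\qv{F_I}-\qv G\big|\le\int_0^1\big(2|H_t||H'_t|+|H'_t|^2\big)\,dt\le\epsilon\tr\qv G+(1+\epsilon^{-1})\tr\qv\Gamma .
\]
Now $\sigma(F_I)\le\sigma(G)+\|\qv{F_I}-\qv G\|_2$, so the choice $\epsilon=j^22^{-j/2}$ yields
\[
2^{-j/2}s_j\le\big(1+Cj^22^{-j/2}\big)\,2^{-(j-1)/2}s_{j-1}+Cj^2 .
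\]
The product $\prod_j(1+Cj^22^{-j/2})$ converges. Hence $s_j\le C2^{j/2}j^3$.
\end{proof}

Call a pair $(X,Q)$, consisting of a random vector and a random symmetric matrix, \emph{$\lambda$-admissible} if $0\le Q\le\lambda\,\Id$ and
\begin{equation}\label{adm}
\E\exp\big(t\cdot X-\tfrac12t\cdot Qt\big)=\E\exp\big(it\cdot X+\tfrac12t\cdot Qt\big)=1\quad\text{for all }t\in\R^d.
\end{equation}
In that case $\E e^{t\cdot X}\le e^{\lambda|t|^2/2}$, so (G) applies to $X$.

\begin{corollary}\label{stop}
There is a constant $C_0$ such that, whenever $|I|=n$ and $\lambda\ge C_0n$, the vector $\tS_I$ has the law of a sum $X+R$ with the following properties. The vectors $X$ and $R$ are centered and uncorrelated. There is a matrix $Q$ with $\E Q=\Cov(X)$ such that $(X,Q)$ is $\lambda$-admissible, and
\[
\E|Q-\E Q|^2\le Cn\,\ell(n)^6,\qquad\E|R|^2\le Cn\,\ell(n)^6/\lambda .
\]
\end{corollary}

\begin{proof}
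Write $F=F_I=\int_0^1H\,dB$ and $T=\tr\qv F$. By \eqref{cov} we can choose $C_0$ so that $\E T\le\lambda/2$. Let $\tau$ be the first time at which $\int_0^t|H_s|^2ds$ reaches $\lambda$, with $\tau=1$ if there is none. Set
\[
X=\int_0^\tau H\,dB,\qquad Q=\int_0^\tau HH^{\mathsf T}dt,\qquad R=F-X .
\]
Then $\tr Q\le\lambda$. Exponential local martingales with bounded quadratic variation are martingales, which gives \eqref{adm}. The claims about means and covariances follow from It\^o's isometry.

The matrix $\qv F-Q$ is nonnegative and has trace $(T-\lambda)_+$. Since $\E T\le\lambda/2$,
\[
(T-\lambda)_+\le\min\big\{|T-\E T|,\ 2(T-\E T)^2/\lambda\big\}.
\]
Also $\|T-\E T\|_2\le\sqrt d\,\sigma(F)$. Therefore $\|Q-\E Q\|_2\le(1+\sqrt d)\sigma(F)$ and $\E|R|^2=\E(T-\lambda)_+\le2d\,\sigma(F)^2/\lambda$. Now apply Proposition~\ref{clock}.
\end{proof}

\subsection{A substitute for the Skorokhod embedding}

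\begin{proposition}\label{embed}
Let $(X_k,Q_k)$, $k\ge1$, be independent pairs, the $k$th being $\lambda_k$-admissible, where $0<\lambda_1\le\lambda_2\le\cdots$. Put $\Sigma_k=\E Q_k$. These pairs can be coupled with independent vectors $Z'_k\sim\mathcal N(0,\Sigma_k)$ so that, for every $m$,
\[
\E\max_{k\le m}\Big|\sum_{j\le k}(X_j-Z'_j)\Big|^2\le C\ell(m)\bigg(\lambda_m+\Big(\sum_{j\le m}\E|Q_j-\Sigma_j|^2\Big)^{1/2}\bigg).
\]
\end{proposition}

\begin{proof}
Set $D_0=K_0=0$, $\rho_0=0$ and, for $k\ge1$,
\[
D_k=\sum_{j\le k}(Q_j-\Sigma_j),\qquad\rho_k=\lambda_k+\max_{0\le j<k}|D_j|,\qquad K_k=\rho_k\Id-D_k .
\]
The sequence $\rho_k$ is nondecreasing, and $K_k=(\rho_k\Id-D_{k-1}-Q_k)+\Sigma_k\ge0$. The key point is that
\[
M_k:=K_k+Q_k=K_{k-1}+\Sigma_k+(\rho_k-\rho_{k-1})\Id
\]
depends only on the past $P_{k-1}=(X_j,Q_j)_{j<k}$. Let $\eta$ be a standard Gaussian vector independent of all the pairs. By \eqref{adm},
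\begin{align*}
\E\big[e^{it\cdot(X_k+K_k^{1/2}\eta)}\,\big|\,P_{k-1}\big]
&=\E\big[e^{it\cdot X_k-\frac12t\cdot K_kt}\,\big|\,P_{k-1}\big]\\
&=e^{-\frac12t\cdot M_kt}\,\E e^{it\cdot X_k+\frac12t\cdot Q_kt}=e^{-\frac12t\cdot M_kt}.
\end{align*}
Thus
\begin{equation}\label{exact}
\Law\big(X_k+K_k^{1/2}\eta\,\big|\,P_{k-1}\big)=\mathcal N(0,M_k).
\end{equation}

Now start afresh, with independent variables $Z'_k\sim\mathcal N(0,\Sigma_k)$, $\zeta_k\sim\mathcal N(0,\Id)$ and $U_k$ uniform. Let $\mathcal G_k$ be generated by those with index at most $k$, and put $\eta_0=0$. We construct $\mathcal G_k$-measurable triples $(X_k,Q_k,\eta_k)$ inductively so that:
\begin{itemize}
\item[(a)] $(X_k,Q_k)$ has the prescribed law, $\eta_k\sim\mathcal N(0,\Id)$, and $P_{k-1}$, $(X_k,Q_k)$, $\eta_k$ are independent;
\item[(b)] $X_k+K_k^{1/2}\eta_k=K_{k-1}^{1/2}\eta_{k-1}+Z'_k+(\rho_k-\rho_{k-1})^{1/2}\zeta_k$ almost surely.
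\end{itemize}
Suppose this is done up to $k-1$, and let $\Xi$ be the right side of (b), which is already defined. The variables $P_{k-1},\eta_{k-1},Z'_k,\zeta_k$ are independent, so $\Law(\Xi\mid P_{k-1})=\mathcal N(0,M_k)$. Hence $(P_{k-1},\Xi)$ has the same law as the pair $(P_{k-1},X_k+K_k^{1/2}\eta)$ in \eqref{exact}. Applying (T) with $U_k$ transfers $(X_k,Q_k,\eta)$ to the new space, and gives (a) and (b).

By (a), the constructed pairs have the required joint law. Summing (b), we get
\[
\sum_{j\le k}(X_j-Z'_j)=\sum_{j\le k}(\rho_j-\rho_{j-1})^{1/2}\zeta_j-K_k^{1/2}\eta_k .
\]
Let $\rho^*=\lambda_m+2\max_{j\le m}|D_j|$. The sum on the right is a $(\mathcal G_k)$-martingale, with second moment $d\,\E\rho_m\le d\,\E\rho^*$ at time $m$. Also $K_k\le\rho^*\Id$ for $k\le m$. By Doob's inequality, the Cauchy--Schwarz inequality and (G), the expectation in the statement is at most
\[
C\,\E\rho^*+2\|\rho^*\|_2\Big\|\max_{k\le m}|\eta_k|\Big\|_4^2\le C\ell(m)\|\rho^*\|_2 .
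\]
Finally, Doob's inequality gives $\|\rho^*\|_2\le\lambda_m+4\|D_m\|_2$, and $\|D_m\|_2^2=\sum_{j\le m}\E|Q_j-\Sigma_j|^2$.
\end{proof}

\subsection{Blocks and gaps}
Let $h(k)$ be the largest power of $2$ dividing $k$. Partition $\N$ into consecutive intervals $J_1,I_1,J_2,I_2,\ldots$ with
\[
|I_k|=k,\qquad|J_k|=h(k)\lceil\ell(k)^2\rceil .
\]
Put $n_0=0$, $n_k=\max I_k$ and $m(n)=\max\{k:n_k\le n\}$. Since $\sum_{k\le m}h(k)\le Cm\ell(m)$, we have
\begin{equation}\label{sizes}
\sum_{k\le m}|J_k|\le Cm\ell(m)^3,\qquad n_m\le Cm^2,\qquad m(n)\le\sqrt{2n}.
\end{equation}

\begin{lemma}\label{indep}
There are independent vectors $Y_k$, with $Y_k$ distributed as $\tS_{I_k}$, such that $\sum_k\|\tS_{I_k}-Y_k\|_2<\infty$.
\end{lemma}

\begin{proof}
Put $\xi_0=0$ and $\xi_k=\tS_{I_k}$, and let $\mu[a,b)$ be the law of $(\xi_k)_{a\le k<b}$. Let $k\ge2$ and $h=h(k)$. Lemma~\ref{decouple}, with $r\le2h$, $g=|J_k|$ and $n\le Ck^2$, gives
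\[
\TV\big(\mu[k-h,k+h),\ \mu[k-h,k)\otimes\mu[k,k+h)\big)\le Ck^Ce^{-c\ell(k)^2}.
\]
Fix $j\ge1$. Cut $[0,2^{j+1})$ at $2^j$, and then bisect the right half repeatedly down to single indices. Each $k\in[2^j,2^{j+1})$ serves once as a cutting point, namely as the midpoint of $[k-h(k),k+h(k))$. By the triangle inequality,
\[
\TV\Big(\mu[0,2^{j+1}),\ \mu[0,2^j)\otimes\bigotimes_{2^j\le k<2^{j+1}}\Law(\xi_k)\Big)\le Ce^{-cj^2}.
\]
By (C), with a fresh uniform variable $U_j$, we obtain independent copies $Y_k$ of $\xi_k$ for $2^j\le k<2^{j+1}$, with $\mathbb P(Y_k\ne\xi_k)\le Ce^{-cj^2}$. This group is independent of $(\xi_k)_{k<2^j}$ and $U_1,\ldots,U_{j-1}$ taken together, and these determine the earlier groups. So, with $Y_1=\xi_1$, all the $Y_k$ are independent. By \eqref{Holder}, $\|\xi_k-Y_k\|_2\le Cke^{-c\ell(k)^2}$.
\end{proof}

\begin{lemma}\label{rest}
For every $N\ge1$,
\[
\Big\|\max_{n\le N}\Big|S_n-\sum_{k\le m(n)}S_{I_k}\Big|\Big\|_2\le CN^{1/4}\ell(N)^3 .
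\]
\end{lemma}

\begin{proof}
The difference equals $\sum_{k\le m(n)}S_{J_k}+S_{(n_{m(n)},n]}$. We treat both terms by chaining. Write $\ell=\ell(N)$, and call the intervals $(i2^j,(i+1)2^j]$ dyadic. Every interval in $[1,N]$ is a disjoint union of at most $C\ell$ dyadic intervals, and every integer lies in at most $C\ell$ dyadic subintervals of $[1,N]$.

For the gaps we use the Rademacher--Menshov argument. Let $\Delta$ range over the dyadic subintervals of $[1,m(N)]$. By the Cauchy--Schwarz inequality, \eqref{cov} and \eqref{sizes},
\[
\E\max_{m\le m(N)}\Big|\sum_{k\le m}S_{J_k}\Big|^2\le C\ell\sum_\Delta\E\Big|\sum_{k\in\Delta}S_{J_k}\Big|^2\le C\ell^2\sum_{k\le m(N)}|J_k|\le C\sqrt N\ell^5 .
\]

The set $(n_{m(n)},n]$ lies in $J_{m(n)+1}\cup I_{m(n)+1}$, so its length is at most $L=C\sqrt N\ell^2$. Let $\mathcal D$ be the family of dyadic subintervals of $[1,N]$ of length at most $L$. It has at most $2N$ members, of total length at most $CN\ell$. Put $\lambda=C_0L\ell$. By Corollary~\ref{stop} and (T), we may write $S_I=X_I+R_I-V_I$ for all $I\in\mathcal D$. Using (G) for the $X_I$, we get
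\begin{align*}
\E\max_{I\in\mathcal D}|S_I|^2&\le C\lambda\ell+3\sum_{I\in\mathcal D}\E|R_I|^2+3\Big(\sum_{I\in\mathcal D}\E|V_I|^4\Big)^{1/2}\\
&\le C\big(\lambda\ell+N\ell^7/\lambda+\sqrt N\big)\le C\sqrt N\ell^4 .
\end{align*}
Since $|S_{(n_{m(n)},n]}|\le C\ell\max_{I\in\mathcal D}|S_I|$ for $n\le N$, the lemma follows.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{Main}}
Take the $Y_k$ from Lemma~\ref{indep}. Apply Corollary~\ref{stop} to $I_k$ with $\lambda_k=C_0k$, and use (T) separately for each $k$. This gives $Y_k=X_k+R_k$, where the triples $(X_k,Q_k,R_k)$ are independent and
\[
\E|Q_k-\E Q_k|^2\le Ck\,\ell(k)^6,\qquad\E|R_k|^2\le C\ell(k)^6 .
\]
Proposition~\ref{embed} couples the sequence $(X_k,Q_k)_k$ with Gaussian vectors $Z'_k$, and (T) places these on our probability space. Define $Z_{n_k}=Z'_k$, and $Z_j=0$ for all other $j$. Then $W_n=\sum_{k\le m(n)}Z'_k$.

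\smallskip\noindent\emph{Proof of \eqref{L2} and \eqref{AS}.} We have
\[
S_{I_k}-Z'_k=(\tS_{I_k}-Y_k)-V_{I_k}+R_k+(X_k-Z'_k).
\]
For each of the four terms, consider the $L^2$ norm of the maximal partial sum up to index $m$. For the first it is bounded, by Lemma~\ref{indep}. For the second and third it is at most $C\sqrt m\,\ell(m)^3$, by Doob's inequality. For the fourth it is at most $C\sqrt m\,\ell(m)^2$, by Proposition~\ref{embed}. Since $m(n)\le\sqrt{2n}$, these bounds and Lemma~\ref{rest} give \eqref{L2}. In turn, \eqref{L2} shows that
\[
\sum_{j\ge1}2^{-j/2}j^{-8}\max_{k\le2^j}|S_k-W_k|^2
\]
has finite expectation. Its terms therefore tend to $0$ almost surely, which is \eqref{AS}.

\smallskip\noindent\emph{Proof of \eqref{Cv}.} Since $X_k$ and $R_k$ are uncorrelated,
\[
\Cov(Z'_k)=\Cov(X_k)=\Cov(S_{I_k})+\Cov(V)-\Cov(R_k).
\]
Hence $\Cov(W_n)$ is within $C\sqrt n\,\ell(n)^6$ of $\sum_{k\le m(n)}\Cov(S_{I_k})$.

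Let $\Lambda=[1,n]\setminus\bigcup_{k\le m(n)}I_k$, so that $|\Lambda|\le C\sqrt n\,\ell(n)^3$ by \eqref{sizes}. If $i\le j\le n$ do not both lie in a single one of $I_1,\ldots,I_{m(n)}$, then $i\le u\le j$ for some $u\in\Lambda$. By \eqref{cov},
\[
\Big|\Cov(S_n)-\sum_{k\le m(n)}\Cov(S_{I_k})\Big|\le C\sum_{u\in\Lambda}\ \sum_{i\le u\le j}e^{-c(j-i)}\le C|\Lambda| .
\]
This proves \eqref{Cv}, and the theorem. \qed

\section{ASIP for random dynamical systems}\label{Random}

Consider the setting of \cite[Section 4]{DH}. Maps $T_\omega$ of a manifold $M$ are driven by an invertible ergodic transformation $\sigma$, and $T_\omega^n=T_{\sigma^{n-1}\omega}\circ\cdots\circ T_\omega$. The equivariant probability measures are denoted by $h_\omega^0$, and $g_\omega\colon M\to\R^d$ is a bounded, fiberwise centered observable.

\begin{corollary}
Assume the hypotheses of \cite[Theorem 4.18]{DH}, except that the asymptotic covariance matrix may be degenerate. Then, for almost every $\omega$, the sequence $A_{n+1}=g_{\sigma^n\omega}\circ T_\omega^n$, $n\ge0$, on $(M,h_\omega^0)$ admits a coupling satisfying \eqref{L2}, \eqref{Cv} and \eqref{AS}.
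\end{corollary}

\begin{proof}
The sequence is centered and bounded. Condition \eqref{H} is verified in \cite[Lemma 4.13]{DH}, without use of the covariance matrix. So Theorem~\ref{Main} applies.
\end{proof}

This covers the random Anosov diffeomorphisms, perturbed Lorentz gases and random Lasota--Yorke maps of \cite[Section 5]{DH}.

\end{document}
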